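\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\title{Large Squares in Perfect Shuffles of Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rampersad, Shallit, and Wang answered a question of Prodinger and Urbanek by
finding two infinite binary words with no squares $ww$, $|w|\geq 4$, whose
perfect shuffle has arbitrarily large squares. We strengthen this theorem in
three ways. First, we give two words whose only squares are $0^2$, $1^2$, and
$(01)^2$, and whose perfect shuffle has a subword of period $p$ and length
$4p-2$ for every large odd $p$. Neither the number of squares nor the length
$4p-2$ can be improved. Second, we show that one of the two words can be
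prescribed: for \emph{every} infinite word with no squares $ww$, $|w|\geq\ell$,
there is a word over the same alphabet with no squares $ww$, $|w|\geq\ell+1$,
such that the perfect shuffle of the two has arbitrarily large squares.
Finally, we replace $\ell+1$ by the optimal bound $\ell$ for several classes
of words, including all cubefree binary words.
\end{abstract}

\section{Introduction}

The English word {\tt hotshots} is a {\it square}: it can be written as $ww$
with $w$ nonempty. We call $|w|$ the {\it order} of the square. A word is
$\ell$-{\it good} if none of its subwords (blocks of consecutive letters) is a
square of order $\geq\ell$. An infinite word {\it avoids large squares} if it
is $\ell$-good for some $\ell$. All alphabets in this paper are finite, and
$\Sigma_k=\{0,1,\ldots,k-1\}$.

Entringer, Jackson, and Schatz \cite{EJS} showed that an infinite binary word
can be $3$-good but cannot be $2$-good. Dekking \cite{Dekking} found one that
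is $4$-good and {\it cubefree}, that is, has no nonempty subword $www$.
Fraenkel and Simpson \cite{FS} found one whose only squares are $0^2$, $1^2$,
and $(01)^2$, and observed that a binary word with only two distinct squares
has length at most $18$. Other words with three squares appear in
\cite{RSW,HN,GS}. Following Currie and Johnson \cite{CJ}, we call a binary word
an {\it FS word} if it has no squares other than $0^2$, $1^2$, and $(01)^2$.

The {\it perfect shuffle} of two words $x=a_1a_2\cdots$ and $y=b_1b_2\cdots$ of
the same finite or infinite length is $x\sha y=a_1b_1a_2b_2\cdots$. In 1979,
Prodinger and Urbanek \cite{PU} asked whether this operation can destroy the
property of avoiding large squares. Rampersad, Shallit, and Wang \cite{RSW}
showed that it can, by exhibiting two $4$-good binary words whose perfect
shuffle has arbitrarily large squares. As far as we know, this theorem has not
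been improved. Later work on squares in shuffles \cite{HM,MPR} concerns
shuffles that need not be perfect, and aims to keep the result squarefree.

In Section~\ref{three} we prove the optimal form of the theorem of Rampersad,
Shallit, and Wang. Our two words are FS words, so the bound $4$ drops to $3$
and the number of squares is as small as possible. At the same time, the
repetitions in the shuffle become as long as possible. Say that
$a_1\cdots a_n$ has {\it period} $p$ if $a_i=a_{i+p}$ for $1\leq i\leq n-p$.
For every large odd $p$, our shuffle has a subword of period $p$ that is just
two letters short of a fourth power.

We then ask which words can take part in such an example. Call an infinite
word $\bf y$ over the alphabet of $\bf x$ a {\it partner} of $\bf x$ if
${\bf x}\sha{\bf y}$ has arbitrarily large squares. In Section~\ref{every} we
characterize the words that have a partner avoiding large squares. In
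particular, every infinite $\ell$-good word has an $(\ell+1)$-good partner.
This bound is within $1$ of the best possible.

In Section~\ref{same} we close the remaining gap for several classes of words,
among them all words with the Dekking or the Fraenkel--Simpson property. We do
not know whether it can be closed for every word.

\section{An optimal Prodinger--Urbanek pair}
\label{three}

In this section we construct two FS words whose perfect shuffle has the
longest possible repetitions of every large period. We begin with the upper
bound.

\begin{lemma}
\label{upper}
Let $\bf x$ and $\bf y$ be $\ell$-good, and let $w$ be a subword of
${\bf x}\sha{\bf y}$ with period $p\geq 2\ell$. Then $|w|\leq 4p-2$. If $p$ is
even, then $|w|\leq 2p-2$.
\end{lemma}

\begin{proof}
The first, third, fifth, \ldots\ letters of $w$ form a subword of $\bf x$ or
$\bf y$ of length $\lceil |w|/2\rceil$. This subword has period $p$, so its
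length is at most $2p-1$. If $p$ is even it also has period $p/2$, so its
length is at most $p-1$.
\end{proof}

All our large squares will come from one identity. If $U=u_1\cdots u_{n+1}$
and $V=v_1\cdots v_n$, where the $u_i$ and $v_i$ are letters, then
\begin{equation}
\label{identity}
UV\sha VU=(u_1v_1u_2v_2\cdots u_nv_nu_{n+1})^2 .
\end{equation}

\begin{theorem}
\label{optimal}
There are infinite FS words $\bf x$ and $\bf y$ such that, for every
$p\geq 1080000$, the word ${\bf x}\sha{\bf y}$ has a subword of period $p$
whose length is $4p-2$ if $p$ is odd, and $2p-2$ if $p$ is even.
\end{theorem}

\begin{proof}
Consider the morphism $f:\{a,b,c,d\}^*\rightarrow\Sigma_2^*$ given by
\begin{align*}
a&\rightarrow 000111001011001110001011\\
b&\rightarrow 00011100101110001011001110001100101110001011\\
c&\rightarrow 0001110010111000101100111000101110010110011100011001011\\
d&\rightarrow 0001110010111000110010110001011100011001011100010110011100011001011 .
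\end{align*}
The image words have lengths $24$, $44$, $55$, and $67$. Currie and Johnson
showed that $f$ maps every squarefree word to an FS word; it is the morphism
$f_{14}$ of \cite[Lemma~1 and Table~2]{CJ}. We chose it because
\begin{equation}
\label{split}
\begin{aligned}
f(a)&=000111001011\cdot 0\cdot 01110001011,\\
f(b)&=000111001011\cdot 100010110011100011001\cdot 01110001011 .
\end{aligned}
\end{equation}
Thus a prefix and a suffix of $f(b)$ together supply all but one letter of
$f(a)$.

We need a few more letters. Let
$\Gamma=\Sigma_4\cup\{\alpha,\beta,\gamma_0,\gamma_1\}$, and define
$h:\Gamma^*\rightarrow\{a,b,c,d\}^*$ by $h(e)=d\,u_e$, where $u_e$ is given in
the following table. Put $g=f\circ h$.
\begin{center}
\begin{tabular}{|c|cccccccc|}
\hline
$e$ & $0$ & $1$ & $2$ & $3$ & $\alpha$ & $\beta$ & $\gamma_0$ & $\gamma_1$\\
\hline
$u_e$ & $abacb$ & $abcba$ & $bacab$ & $acbca$ & $cac$ & $cbc$ & $babcb$ & $bcbab$\\
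$|g(e)|$ & 258 & 258 & 258 & 269 & 201 & 221 & 278 & 278\\
\hline
\end{tabular}
\end{center}

\begin{lemma}
\label{hsf}
If $w\in\Gamma^*$ is squarefree, then $h(w)$ is squarefree, and so $g(w)$ is an
FS word.
\end{lemma}

\begin{proof}
We first check that there are no interchanges, in the sense of \cite{RSW}: if
$u_e=st$, where $s$ is a prefix of $u_{e'}$ and $t$ is a suffix of $u_{e''}$,
then $e=e'$ or $e=e''$. If $|u_e|=5$, then $s$ or $t$ has length $\geq 3$, and
each word in the table is determined by its first three letters, and also by
its last three. If $|u_e|=3$, then $s$ or $t$ has length $\geq 2$. Each of
$ca$, $cb$ begins only one word in the table, and each of $ac$, $bc$ ends only
one.

Now suppose $h(w)$ contains a square $zz$. The words $u_e$ are squarefree, so
$z$ contains $d$. Hence $z=t\,h(E)\,d\,s$, where $E\in\Gamma^*$ and neither $s$
nor $t$ contains $d$. It follows that $st=u_e$ for some $e$, and that $w$
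contains $EeEe'$, where $s$ is a prefix of $u_{e'}$. If $t$ is empty, then
$e=e'$. Otherwise $EeEe'$ is preceded by a letter $e''$ such that $t$ is a
suffix of $u_{e''}$, and $e=e'$ or $e=e''$. In every case $w$ contains a
square.
\end{proof}

Next we adjust lengths by introducing a fourth letter into a ternary word, as
is done in \cite{CJ}.

\begin{lemma}
\label{lengths}
For every $n\geq 270000$ there is a squarefree word $T_n\in\Sigma_4^*$ with
$|g(\gamma_0T_n\alpha)|=|g(\gamma_1T_n\alpha)|=n$.
\end{lemma}

\begin{proof}
Since $\gcd(258,11)=1$, we can write $n-479=258m+11j$ with $0\leq j\leq 257$.
Then $m\geq 1028\geq 4j$. Take a squarefree word of length $m$ over $\Sigma_3$.
Each of its subwords of length $4$ contains a $0$, so we can change $j$ of its
$0$'s into $3$'s. The result is still squarefree, and its image under $g$ has
length $258m+11j$.
\end{proof}

For $p\geq 540000$ put
$$S_p=\gamma_{p\bmod 2}\,T_{\lceil p/2\rceil},\qquad
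S'_p=\gamma_{(p+1)\bmod 2}\,T_{\lfloor p/2\rfloor},$$
and define
$${\bf X}=\prod_{p\geq 540000}\beta\,S_p\,\alpha\,S'_p\,\alpha\,S_p\,\alpha\,S'_p,
\qquad
{\bf Y}=\prod_{p\geq 540000}\beta\,S'_p\,\alpha\,S_p\,\alpha\,S'_p\,\alpha\,S_p .$$

\begin{lemma}
\label{XY}
The words $\bf X$ and $\bf Y$ are squarefree.
\end{lemma}

\begin{proof}
Suppose one of them contains a square $zz$. Each $T_n$ is squarefree, so
$z\notin\Sigma_4^*$. The blocks between consecutive $\beta$'s are all
different, because their images under $g$ have the distinct lengths $2p-201$.
Hence $z$ contains at most one $\beta$.

Erasing the letters of $\Sigma_4$ from $zz$ leaves a square in the periodic
word
$$(\beta\,\gamma_0\alpha\gamma_1\alpha\gamma_0\alpha\gamma_1\;
\beta\,\gamma_1\alpha\gamma_0\alpha\gamma_1\alpha\gamma_0)^\omega .$$
Here the blocks between consecutive $\beta$'s are squarefree. So each half of
the square contains exactly one $\beta$, and its order is $8$. But two
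$\gamma$'s at distance $8$ are always different, a contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{optimal}. By Lemmas~\ref{hsf}
and~\ref{XY}, ${\bf x}=g({\bf X})$ and ${\bf y}=g({\bf Y})$ are FS words. By
\eqref{split}, there are words $K$, $L$, $M$ with $g(\alpha)=L0M$ and
$g(\beta)=LKM$. Fix $p\geq 540000$ and let
$$U=M\,g(S_p)\,L0,\qquad V=M\,g(S'_p)\,L0,$$
so that $|U|=\lceil p/2\rceil$ and $|V|=\lfloor p/2\rfloor$. Writing $w^-$ for
$w$ without its last letter, we have
\begin{align*}
g(\beta S_p\alpha S'_p\alpha S_p\alpha S'_p\beta)&=LK\,(UVUV)^-\,KM,\\
g(\beta S'_p\alpha S_p\alpha S'_p\alpha S_p\beta)&=LK\,(VUVU)^-\,KM.
\end{align*}
Corresponding terms of the products $\bf X$ and $\bf Y$ have images of equal
length, so these two words begin at the same position in $\bf x$ and $\bf y$.
Therefore ${\bf x}\sha{\bf y}$ contains $(UVUV)^-\sha(VUVU)^-$. This word has
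length $4p-2$ and period $2p$, which settles the even periods. If $p$ is odd,
it also has period $p$ by \eqref{identity}, which settles the odd periods.
\end{proof}

We have not tried to minimize the constant $1080000$, but some lower bound on
$p$ is necessary. A subword of the shuffle with period $p$ and length $4p-2$
gives a subword of $\bf x$ with period $p$ and length $2p-1$, and hence a word
of length $p$ whose cyclic shifts are all FS words. There is no such word for
$p=73$ \cite{CJ}.

\section{A partner for every word avoiding large squares}
\label{every}

In this section we show that no special choice of $\bf x$ is needed in the
Prodinger--Urbanek problem.

\begin{theorem}
\label{partner}
Let $\bf x$ be an infinite word and let $\ell\geq 1$.
\begin{itemize}
\item[(a)] If $\bf x$ has an $\ell$-good partner, then $\bf x$ has arbitrarily
long $\ell$-good subwords.
\item[(b)] If $\bf x$ has arbitrarily long $\ell$-good subwords, then $\bf x$
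has an $(\ell+1)$-good partner.
\end{itemize}
\end{theorem}

The plan for (b) is as follows. By \eqref{identity}, it is enough to find long
subwords $UV$ of $\bf x$ with $|U|=|V|+1$, and to write $VU$ at the same
position in $\bf y$. We must choose $UV$ so that $VU$ has no large squares, and
then fill the spaces between these words without creating any. Both steps are
done by lengthening the longest runs of a letter.

\begin{proof}
(a) Let $\bf y$ be an $\ell$-good partner, and consider a square of order
$p\geq 2\ell$ in ${\bf x}\sha{\bf y}$. If $p$ were even, the letters coming from
$\bf y$ would form a square of order $p/2$. So $p$ is odd. Then the letters
that come from $\bf x$ in the first half of the square come from $\bf y$ in the
second half. They form a common subword of $\bf x$ and $\bf y$ of length at
least $(p-1)/2$.

(b) Since $\bf x$ has arbitrarily long $\ell$-good subwords, for each $n$ some
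$\ell$-good word of length $n$ occurs in $\bf x$ infinitely often. Thus the
$\ell$-good words that occur infinitely often in $\bf x$ form an infinite set,
closed under taking subwords. By a standard compactness theorem
\cite[\S 1.5]{Lothaire}, any such set contains all the subwords of some
{\it uniformly recurrent} infinite word $\bf w$, that is, a word in which each
subword recurs at bounded intervals. Fix such a word $\bf w$.

Let $a$ be any letter occurring in $\bf w$, and let $a^k$ be the highest power
of $a$ in $\bf w$. Then $1\leq k\leq 2\ell-1$. To {\it pad} an occurrence of
$a^k$ is to replace it by $a^{k+1}$. An occurrence of $a^{k+1}$ is a
{\it marker}, and the distance between the first letters of two consecutive
markers is a {\it gap}. If a word $v$ avoids $a^{k+2}$, we let $\varphi(v)$ be
the result of replacing each marker in $v$ by $a^k$. Note that $\varphi$ maps
subwords, prefixes, and suffixes of $v$ to subwords, prefixes, and suffixes of
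$\varphi(v)$, respectively.

First we describe the squares that padding can create.

\begin{lemma}
\label{unpad}
Let $zz$ be a square that avoids $a^{k+2}$ and whose gaps all exceed $\ell$.
If $\varphi(zz)$ is $\ell$-good, then $|z|\leq\ell$. If moreover $|z|=\ell$,
then $zz$ contains a marker, and either
\begin{itemize}
\item[(i)] $z=a^\ell$ and $k=2\ell-1$; or
\item[(ii)] $z=a^iBa^j$, where $i+j=k+1$, $1\leq i,j\leq k$, and $B$ begins and
ends with letters other than $a$.
\end{itemize}
\end{lemma}

\begin{proof}
If $z$ is a power of $a$, then $2|z|\leq k+1\leq 2\ell$, and the claims follow.
Otherwise write $z=a^iBa^j$, where $B$ begins and ends with letters other than
$a$. Then
$$\varphi(zz)=a^{\min(i,k)}\,\varphi(B)\,a^{\min(i+j,k)}\,\varphi(B)\,a^{\min(j,k)}.$$
Since $\min(i,k)+\min(j,k)\geq\min(i+j,k)$, this word contains a square of order
$|\varphi(Ba^{i+j})|$. Hence $|\varphi(Ba^{i+j})|<\ell$. Each gap exceeds $\ell$
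and is shortened by only $1$ under $\varphi$, so $Ba^{i+j}$ contains at most one
marker. Therefore $|z|=|Ba^{i+j}|\leq\ell$.

If $|z|=\ell$, then $Ba^{i+j}$ does contain a marker. But $z$ contains none,
since it would be repeated $\ell$ positions later. So the marker is $a^{i+j}$,
and $i,j\leq k$.
\end{proof}

Consider the following condition:
\begin{equation}
\label{safe}
\text{$\bf w$ has a subword $ua^kv$, with $|u|=|v|=2\ell$, such that
$ua^{k+1}v$ is $\ell$-good.}
\end{equation}
We will show that \emph{if \eqref{safe} holds, then $\bf x$ has an $\ell$-good
partner.} This implies (b). Indeed, by Lemma~\ref{unpad}, padding a single
occurrence of $a^k$ in a subword of $\bf w$ always gives an $(\ell+1)$-good
word. So \eqref{safe} holds, for the same $\bf w$, once $\ell$ is replaced by
$\ell+1$.

Assume \eqref{safe} from now on, and put $\Theta=ua^kv$. The only occurrences
of $a^k$ that we pad will be at the centers of pairwise disjoint occurrences of
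$\Theta$. Choose $R$ so that every subword of $\bf w$ of length $R$ contains
$\Theta$, and note that $R>4\ell$.

The next lemma supplies the words $UV$. It uses the connection between minimal
squares and squarefree circular words, which for $\ell=1$ can be found in Shur
\cite{Shur}.

\begin{lemma}
\label{cycle}
There are arbitrarily long words $A$ such that
\begin{itemize}
\item[(i)] $A$ begins with $a^kv$ and ends with $u$, and $Aa$ is a subword of
$\bf w$; and
\item[(ii)] every proper subword of $AA$ is $\ell$-good.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be a subword of $\bf w$ of length $n\geq 2R$. Since $M$ recurs, $\bf w$
has a subword $YM$ such that $M$ is a prefix of $Y$. Among the squares of order
$\geq\ell$ in $YY$, choose a shortest one, say $CC$, and put $q=|C|$.

The prefix $YM$ and the suffix $Y$ of $YY$ are $\ell$-good, so $CC$ lies in
neither. Hence $CC=PMQ$, where $PM$ is a suffix of $YM$ and $MQ$ is a prefix of
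$Y$. In particular, $q\geq n/2\geq R$. Both $PM$ and $MQ$ are subwords of
$\bf w$ with period $q$, and their lengths add up to $2q+n$. So one of them has
length at least $q+R$, and therefore contains two occurrences of $\Theta$ at
distance $q$. This gives a subword $uAa^kv$ of $\bf w$, where $A$ is a cyclic
shift of $C$ that satisfies (i).

For (ii), let $(c_i)_{i\in\mathbb Z}$ be the two-sided word $\cdots AAA\cdots$.
Its subwords of length $q$ are proper subwords of $CC$, so they are
$\ell$-good. Suppose it contains a square of order $r$ with $\ell\leq r<q$.
Then $2r>q$, so $e=q-r$ is less than $q/2$. We have $c_i=c_{i+r}=c_{i-e}$ for
$r$ consecutive values of $i$, so some subword of length $r+e=q$ has period
$e$. If $e\geq\ell$, this subword contains a square of order $e$. If $e<\ell$,
it contains a square whose order is a multiple of $e$ in $[\ell,2\ell)$,
because $q>4\ell$. Both are impossible.
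\end{proof}

We turn to the spaces between these words. A gap has {\it type}
$t\in\{1,2,3\}$ if it differs from $3Rt$ by at most $R$. Thus the three types
correspond to the disjoint intervals $[2R,4R]$, $[5R,7R]$, and $[8R,10R]$. Put
$N=200R$.

\begin{lemma}
\label{stretch}
Let $T$ and $U$ be subwords of $\bf w$, and let $t_1t_2\cdots$ be an infinite
word over $\{1,2,3\}$. For every sufficiently large $L$, some subword $D=TZU$
of $\bf w$ can be padded to a word $D'$ of length $L$ such that
\begin{itemize}
\item[(i)] the $j$th gap of $D'$ has type $t_j$, for each $j$; and
\item[(ii)] every subword of $D'$ of length $N$ contains at least $20$ markers.
\end{itemize}
\end{lemma}

\begin{proof}
By uniform recurrence, there is a $\Delta$ such that any $\Delta$ consecutive
large integers include the length of a subword of $\bf w$ of the form $TZU$.
Put $\sigma_m=3R(t_1+\cdots+t_{m-1})$, and let $m_0$ be the largest $m$ with
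$\sigma_m\leq L-R-1$. Both $m_0$ and $L-m_0$ tend to infinity with $L$. So for
large $L$ we can choose $m$ with $m_0-\Delta<m\leq m_0$ and a subword $D=TZU$
of length $L-m$, and we have
$$0\leq L-R-1-\sigma_m<9R\Delta\leq m-1 .$$
Hence there are integers $0=\tau_1<\tau_2<\cdots<\tau_m=L-R-1$ with
$$\tau_{j+1}-\tau_j\in\{3Rt_j,\ 3Rt_j+1\}\qquad(1\leq j<m).$$

Number positions from $0$. Starting from $D$, for $j=1,\ldots,m$ in turn, pad
the center of an occurrence of $\Theta$ lying in positions
$\tau_j,\ldots,\tau_j+R-1$ of the current word. These positions exist, since
the current word has length $L-m+j-1\geq\tau_j+R$. They lie to the right of all
the copies of $\Theta$ already padded, so they hold a subword of $D$, which
does contain $\Theta$.

The final word $D'$ has length $L$. Its $j$th marker lies in
$[\tau_j,\tau_j+R]$ and begins in $[\tau_j,\tau_j+R-1]$, which gives (i). The
subword of length $N$ beginning at position $i$ contains the $j$th marker
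whenever $\tau_j\in[i,i+N-R-1]$. This interval is contained in
$[\tau_1,\tau_m]$, so it includes at least $\lfloor 199R/(9R+1)\rfloor\geq 20$
of the $\tau_j$. This gives (ii).
\end{proof}

We now construct the partner. Choose words $A_1,A_2,\ldots$ as in
Lemma~\ref{cycle}, with $2N+2\leq|A_1|<|A_2|<\cdots$. Write $A_s=U_sT_s$ with
$|U_s|=\lfloor|A_s|/2\rfloor+1$, and put
$$V_s=\begin{cases}T_s,&\text{if $|A_s|$ is odd;}\\
T_sa,&\text{if $|A_s|$ is even.}\end{cases}$$
Then $|U_s|=|V_s|+1$ and $|U_s|,|T_s|\geq N$. The word $U_sV_s$ is a subword of
$\bf w$, so it occurs infinitely often in $\bf x$. Also, $T_s$ ends with $u$
and $U_s$ begins with $a^kv$. So $V_sU_s$ is either $T_sU_s$, or $T_sU_s$ with
the center of this occurrence of $\Theta$ padded.

By a theorem of Dejean \cite{Dejean}, there is an infinite word $\bf t$ over
$\{1,2,3\}$ in which, for all $p$, every subword of period $p$ has length at
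most $7p/4$. Let $T_0$ be empty, and define
$${\bf y}=D'_1\;V_1U_1\;D'_2\;V_2U_2\;D'_3\;V_3U_3\cdots,$$
where $D'_1,D'_2,\ldots$ are chosen in turn as follows. We obtain $D'_s$ by
padding a subword $D_s=T_{s-1}Z_sU_s$ of $\bf w$ as in Lemma~\ref{stretch},
taking the types from the part of $\bf t$ not used by $D'_1,\ldots,D'_{s-1}$.
We choose the length $|D'_s|\geq N$ so that $V_sU_s$ begins in $\bf y$ at a
position where $U_sV_s$ begins in $\bf x$. By \eqref{identity}, $\bf y$ is a
partner of $\bf x$.

It remains to show that $\bf y$ is $\ell$-good. It is obtained by padding the
word
$$D_1\,T_1U_1\,D_2\,T_2U_2\cdots=Z_1\,A_1A_1\,Z_2\,A_2A_2\cdots .$$
This word avoids $a^{k+1}$, since each of its subwords of length $k+1$ lies in
some $D_s$, in some $A_s$, or in the copy of $\Theta$ in the middle of some
$A_sA_s$. So $\bf y$ avoids $a^{k+2}$, its only markers are those we created,
and each of them is the center of a copy of $ua^{k+1}v$.

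Call a gap of $\bf y$ {\it short} if its two markers lie in the same $D'_s$,
and {\it long} otherwise. The short gaps lie in $[2R,10R]$, and their types,
read in order, spell $\bf t$. The long gaps exceed $N$. Each $D'_s$ contributes
at least $19$ consecutive short gaps, which are followed by one or two long
gaps.

Let $zz$ be a square in $\bf y$. We claim that it contains at most $19$
markers. At most one marker straddles its center, so otherwise $z$ contains at
least $10$. The sequence of gaps of $zz$ then has the form $EHE$, where $E$ has
at least $9$ terms and $H$ has at most $2$. At least $7$ terms of $E$ are
short. Deleting the long gaps and replacing the short ones by their types, we
get a subword $E'H'E'$ of $\bf t$ with $|E'|\geq 7$ and $|H'|\leq 2$. Its length
is at least $16/9$ times its period $|E'H'|$. Since $16/9>7/4$, this is a
contradiction, and the claim follows.

By Lemma~\ref{stretch}~(ii), the square $zz$ therefore has fewer than $N$
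letters in each $D'_s$. This leaves two cases.

Case 1: $zz$ lies in some $D'_s$. Then $\varphi(zz)$ is a subword of $D_s$, and
hence of $\bf w$.

Case 2: $zz$ lies in $PV_sU_sQ$, where $P$ is a suffix of $D'_s$, $Q$ is a
prefix of $D'_{s+1}$, and $|P|,|Q|<N$. Then $\varphi(P)$ is a proper suffix of
$U_s$, and $\varphi(Q)$ is a proper prefix of $T_s$. So $\varphi(zz)$ is a
subword of $\varphi(P)\,T_sU_s\,\varphi(Q)$, which is a proper subword of
$A_sA_s$.

In both cases $\varphi(zz)$ is $\ell$-good, so $|z|\leq\ell$ by
Lemma~\ref{unpad}. If $|z|=\ell$, then $zz$ contains a marker. Having length
$2\ell$, it then lies in a copy of $ua^{k+1}v$, contrary to \eqref{safe}. Hence
$|z|<\ell$, and $\bf y$ is $\ell$-good. This completes the proof of
Theorem~\ref{partner}.
\end{proof}

In contrast to Theorem~\ref{optimal}, the squares in Theorem~\ref{partner}
cannot be replaced by repetitions of any fixed exponent greater than $2$. Beck
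\cite{Beck} showed that there is an infinite binary word $\bf x$ in which, for
all large $n$, equal subwords of length $n$ are at distance more than
$(3/2)^n$. A subword of $\bf x$ with period $p$ has length at most
$p+O(\log p)$. So $\bf x$ avoids large squares, and for every $\bf y$, a
subword of ${\bf x}\sha{\bf y}$ with period $p$ has length at most
$2p+O(\log p)$.

\section{Partners with the same bound}
\label{same}

Suppose $\bf x$ is uniformly recurrent, and let $\ell$ be the least integer for
which it is $\ell$-good. By Theorem~\ref{partner}~(a), no partner of $\bf x$ is
$\ell'$-good for any $\ell'<\ell$. So the most one can hope for in general is
that an $\ell$-good word has an $\ell$-good partner. In this section we prove
this for three classes of words. Case (b) below includes all words with
Dekking's property, and case (c) includes all FS words.

\begin{theorem}
\label{exact}
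An infinite $\ell$-good word $\bf x$ has an $\ell$-good partner in each of the
following cases:
\begin{itemize}
\item[(a)] $\ell\geq 2$, and $\bf x$ has no subword of length $2\ell-1$ and
period $\ell-1$;
\item[(b)] $\bf x$ is binary and cubefree;
\item[(c)] $\bf x$ is binary, $\ell=3$, and $\bf x$ avoids at least one of
$0^5$ and $1^5$.
\end{itemize}
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{every}. It suffices to show that
\eqref{safe} holds for some choice of the letter $a$. If it fails, then by
Lemma~\ref{unpad} either $k=2\ell-1$, or every occurrence of $a^k$ in $\bf w$
at a position $\geq 2\ell$ is the middle $a^k$ of a subword
\begin{equation}
\label{bad}
a^iB\,a^k\,Ba^j,\qquad i+j=k+1,\quad 1\leq i,j\leq k,\quad |B|=\ell-1-k\geq 1 .
\end{equation}

(a) Both $a^{2\ell-1}$ and the word \eqref{bad} have length $2\ell-1$ and period
$\ell-1$, so neither occurs in $\bf w$.

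(b) Since $\bf w$ is binary and cubefree, we can choose $a$ so that $k=2$. In
particular, $k\neq 2\ell-1$. Suppose \eqref{safe} fails, and put $q=\ell-1$. In
\eqref{bad} we have $\{i,j\}=\{1,2\}$. So whenever $aa$ begins at a position
$n\geq 2\ell$, the word $\bf w$ has period $q$ on $[n-q+1,n+q]$, and $aa$ also
begins at $n-q$ or at $n+q$. Hence there is an $n\geq 2\ell$ such that $aa$
begins at both $n$ and $n+q$. Then $\bf w$ has period $q$ on $[n-q+1,n+q]$ and
on $[n+1,n+2q]$. These intervals share $q$ positions, so $\bf w$ has period $q$
on their union, which has length $3q$. This is a cube, a contradiction.

(c) We need the following fact.

\begin{lemma}
\label{double}
Every infinite $3$-good binary word contains $00$.
\end{lemma}

\begin{proof}
Otherwise the word has a suffix $01^{n_1}01^{n_2}0\cdots$ with
$1\leq n_i\leq 5$. If $i\geq 2$ and $n_i\geq 2$, then $n_i>n_{i-1}+n_{i+1}$,
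since otherwise we find a square $(1^s01^t)^2$ with $s+t=n_i$. Thus, from some
point on, no $n_i$ equals $2$ and no two consecutive $n_i$ exceed $1$. Since
$(1010)^2$ does not occur, the word eventually consists of runs of three to
five $1$'s, separated by the words $010$ and $01010$.

Both separators begin and end with $010$. So a separator $010$ between two
other separators gives a subword $010\,1^m\,010\,1^n\,010$. This contains
$(010\,1^m)^2$ if $m\leq n$, and $(1^n\,010)^2$ if $n\leq m$. Hence eventually
every separator is $01010$. But $111\,01010\,1^n\,01010\,111$ with $n\leq 5$
contains a square $(1^s\,01010\,1^t)^2$ with $s+t=n$, a contradiction.
\end{proof}

By symmetry we may assume that $\bf x$ avoids $0^5$, and we take $a=0$. By
Lemma~\ref{double}, we have $2\leq k\leq 4$. Then $k\neq 2\ell-1=5$, and
\eqref{bad} is impossible because $\ell-1-k\leq 0$. So \eqref{safe} holds.
\end{proof}

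We leave open whether every infinite $\ell$-good word has an $\ell$-good
partner. Padding cannot settle the case $\ell=1$, which asks whether every
infinite squarefree word has a squarefree partner.

\end{document}
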